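\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{cvt}[thm]{Convention}
\numberwithin{equation}{section}

\begin{document}

\title[The completion of the Gursky--Streets space]{The Completion of the Space of Admissible Conformal Metrics with Respect to the Gursky--Streets Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Summary of results}

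Let $(M,g)$ be a closed, connected Riemannian four-manifold whose Schouten tensor $A$ lies in the cone $\Gamma_2^+=\{\sigma_1>0,\ \sigma_2>0\}$. The conformal metric $e^{-2u}g$ has Schouten tensor
\[
A_u=A+\nabla^2u+du\otimes du-\tfrac12|du|^2g .
\]
Denote by $\cH$ the set of smooth functions $u$ with $A_u\in\Gamma_2^+$, and by $\mu_u$ the probability measure proportional to $\sigma_2(A_u)\,dV_g$. For $1\le p<\infty$, assign to a path $u_t$ in $\cH$ the length
\begin{equation}\label{eq:length}
L_p(u_t)=\int_0^1\Big(\int_M|\dot u_t|^p\,\mu_{u_t}\Big)^{1/p}dt ,
\end{equation}
and let $d_p$ be the resulting distance. Up to a constant factor, $d_2$ is the distance of the Riemannian metric introduced by Gursky and Streets \cite{GS}. The aim of this paper is to determine the completion of $(\cH,d_p)$.

Let $\cP$ be the set of upper semicontinuous functions $u\not\equiv-\infty$ for which $A_u$ lies in the closure of $\Gamma_2^+$ in the viscosity sense. We attach to each $u\in\cP$ a measure $\mu_u$ on $\{u>-\infty\}$, extending the definition above, and we set
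\[
\cE^p=\Big\{u\in\cP \;\Big|\; \mu_u(M)=1,\ \int_M|u|^p\,\mu_u<\infty\Big\}.
\]
Our main result is as follows.

\begin{thm*}
Every $d_p$-Cauchy sequence in $\cH$ converges in $L^p(M)$, and passing to this limit is a bijection from the completion of $(\cH,d_p)$ onto $\cE^p$. In particular, the completion of the Gursky--Streets space is $\cE^2$. It is a $\mathrm{CAT}(0)$ space.
\end{thm*}

The added points are measurable Riemannian metrics. For $u\in\cE^p$, both $e^{-2u}$ and $e^{2u}$ lie in every $L^r(M)$ with $r<\infty$, and they depend continuously on $u$ in these spaces.

The second result, on which the first depends, is an exact formula for the distance. Let $E:\cH\to\R$ be the functional with $E(0)=0$ whose differential at $u$ is $\mu_u$. For $0\le s\le1$, put
\begin{equation}\label{eq:Lambda}
\Lambda_s(u,v)=\sup_{y\in\cH}\Big\{E(y)-E(u)-(1-s)\max_M(y-u)-s\max_M(y-v)\Big\}.
\end{equation}

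\begin{thm*}
For $u,v\in\cH$, the function $s\mapsto\Lambda_s(u,v)$ is convex and Lipschitz, and
\[
d_p(u,v)^p=\int_0^1\big|\partial_s\Lambda_s(u,v)\big|^p\,ds .
\]
\end{thm*}

We prove both theorems for a general class of concave elliptic operators, described in Definition \ref{dfn:op}. The class contains the $\sigma_{n/2}$-curvature on locally conformally flat manifolds of even dimension $n$. It also contains the operator that defines Donaldson's space of volume forms \cite{Don}. There $(M,g)$ is any closed, connected manifold of volume one, $\cH=\{1+\Delta u>0\}$ and $\mu_u=(1+\Delta u)\,dV_g$. In that case the answer can be written in terms of Sobolev spaces.

\begin{thm*}
The $d_p$-completion of Donaldson's space is
\[
\big\{u\in L^1(M)\;\big|\;\Delta u\ge-1,\ \ (1+\sup u-u)^{(p+1)/2}\in W^{1,2}(M)\big\}.
\]
\end{thm*}

\subsection{Motivation}

Gursky and Streets used their metric to prove that solutions of the $\sigma_2$-Yamabe problem are unique on four-manifolds not conformal to the round sphere. The metric plays the part in conformal geometry that the Mabuchi metric plays in K\"ahler geometry. On the K\"ahler side, Darvas \cite{D1,D2} identified the completion with a finite energy class, confirming a conjecture of Guedj \cite{Gu}. That theorem made the metric geometry available for variational problems, because it turns the abstract limit of a Cauchy sequence into a function with a Monge--Amp\`ere measure. Our main theorem does the same for the $\sigma_2$-curvature.

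\subsection{Overview of previous work}

He \cite{He} constructed $C^{1,1}$ geodesics for the Gursky--Streets metric and deduced that $(\cH,d_2)$ is a metric space of nonpositive curvature; see also \cite{HXZ}. Chen and He \cite{CH} obtained the corresponding metric statements for Donaldson's space. The K\"ahler versions are due to Chen \cite{Ch} and Calabi and Chen \cite{CC}. Recently Ghosh, Jin, Wang and Xu \cite{GJWX} constructed geodesics, and proved that $d_p$ is a metric, for generalized complex Hessian operators. To our knowledge, the completion was not known for the Gursky--Streets space, nor for Donaldson's space in dimension greater than two.

The works just listed rest on estimates for a degenerate elliptic geodesic equation, and Darvas's theorem also uses pluripotential theory. We use neither. The only nonlinear existence theorem we need concerns a nondegenerate equation on $M$, and in the conformal case it is due to Viaclovsky \cite{V2}. For the complex Monge--Amp\`ere operator, our argument gives another proof of the known results.

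Several of our tools are adapted from earlier work. Approximating envelopes by equations with a large parameter is Berman's method \cite{Be}. It was used with two obstacles in \cite{GLZ}, and for regularization in \cite{LN}. The Legendre duality between geodesics and envelopes is due to Darvas and Rubinstein \cite{DR}. In the K\"ahler case, $\partial_s\Lambda_s$ is a rearrangement of the geodesic velocity, an object studied by Lempert \cite{Le}. Envelopes of $bu-(b-1)v$ appear in \cite{DDL}, and envelopes are used to prove exponential integrability in \cite{DGL}. The definition of $\cE^p$ follows Guedj and Zeriahi \cite{GZ}. Section \ref{sec:curv} parallels the exponential metric increasing property of positive matrices \cite{Bh}. Finally, the scheme of bounding a weak Riemannian distance from below by Lipschitz functions, and then identifying Cauchy sequences with their almost-everywhere limits, was used by Clarke \cite{Cl} for the $L^2$ metric on the space of all Riemannian metrics.

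\subsection{Outline of the paper}

Section \ref{sec:prelim} introduces the class of operators. In Section \ref{sec:metric} we prove the distance formula. Section \ref{sec:curv} constructs a substitute for the inverse of the exponential map and uses it to bound the curvature. In Section \ref{sec:cauchy} we show that a point of the completion is determined by its $L^p$ limit, and in Section \ref{sec:completion} we find which limits occur. Section \ref{sec:appl} treats the geometric examples.

\section{Preliminaries}\label{sec:prelim}

Here we state our hypotheses and collect their elementary consequences. Throughout, $(M,g)$ is closed and connected, $\Delta=\dv\nabla$, and $ju=(du,\nabla^2u)$.

\subsection{The class of operators}

Let $\cO\subset T^*M\oplus S^2T^*M$ be an open set containing the zero section, and let $F:\cO\to(0,\infty)$ be smooth. Write
\[
\cH=\{u\in C^\infty(M)\mid ju(x)\in\cO\text{ for all }x\},\qquad F[u]=F\circ ju,\qquad \mu_u=F[u]\,dV_g .
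\]

\begin{dfn}\label{dfn:op}
We call $F$ a \emph{concave variational operator of degree $k\ge1$} if $\mu_0(M)=1$ and the following hold.
\begin{itemize}
\item[(A1)] The fibers of $\cO$ are convex and are preserved by adding $(0,B)$ with $B\ge0$. The function $F^{1/k}$ is concave on each fiber.
\item[(A2)] The linearization of $F$ at each $u\in\cH$ is $\phi\mapsto\dv(T_u\nabla\phi)$, with $T_u$ symmetric and positive definite.
\item[(A3)] There is a constant $C_0$ such that $\Delta u\ge-C_0$ for all $u\in\cH$.
\item[(A4)] For all $\beta>0$ and $h\in C^\infty(M)$, the equation $\log F[w]=\beta w+h$ has a solution $w\in\cH$.
\end{itemize}
\end{dfn}

\begin{cvt}
Until Section \ref{sec:appl}, we fix such an operator and a number $p\in[1,\infty)$. We define $d_p$ as the infimum of \eqref{eq:length} over piecewise smooth paths in $\cH$. At first it is only a pseudometric.
\end{cvt}

The set $\cH$ is convex, is open in the $C^2$ topology, and is invariant under adding constants. By (A2), every $\mu_u$ is a probability measure. By (A1), $\log F$ is concave on the fibers, and
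\begin{equation}\label{eq:conc}
\mu_{(1-t)u+tv}\ge t^k\mu_v\qquad(u,v\in\cH,\ 0\le t\le1).
\end{equation}

\subsection{The maximum and comparison principles}

A positive concave function on a ray is nondecreasing. Hence adding $(0,B)$ with $B\ge0$ does not decrease $F$. This gives the first part of the next lemma, and the second part follows by evaluating at a maximum point.

\begin{lem}\label{lem:max}
Let $y,w\in\cH$. At a local maximum of $y-w$ we have $F[y]\le F[w]$. Consequently, for $\beta>0$,
\[
\beta\max_M(y-w)\le\max_M\big((\log F[w]-\beta w)-(\log F[y]-\beta y)\big).
\]
In particular, the solution in \textup{(A4)} is unique, and it decreases when $h$ increases.
\end{lem}

Integrating (A2) along the segment from $u$ to $v$ gives
\begin{equation}\label{eq:div}
F[v]-F[u]=\dv\big(T\nabla(v-u)\big)
\end{equation}
for a smooth, positive definite $T$.

\begin{lem}\label{lem:comp}
If $u,v\in\cH$ and $\chi:\R\to\R$ is nondecreasing and left continuous, then
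\[
\int\chi(v-u)\,\mu_v\le\int\chi(v-u)\,\mu_u .
\]
In particular, $\mu_v(v>u)\le\mu_u(v>u)$.
\end{lem}

\begin{proof}
For smooth $\chi$, multiply \eqref{eq:div} by $\chi(v-u)$ and integrate by parts. The general case follows by pointwise approximation.
\end{proof}

The operator in (A2) is symmetric, so the one-form $\phi\mapsto\int\phi\,\mu_u$ on $\cH$ is closed. Let $E$ be its primitive with $E(0)=0$. Then $E(u+c)=E(u)+c$ for constants $c$. Applying Lemma \ref{lem:comp} along a segment gives
\begin{equation}\label{eq:E}
\int(v-u)\,\mu_v\le E(v)-E(u)\le\int(v-u)\,\mu_u .
\end{equation}
We define $\Lambda_s$ by \eqref{eq:Lambda}, and we put
\[
I_p(u,v)=\int|u-v|^p(\mu_u+\mu_v).
\]

\begin{lem}\label{lem:upper}
For $u,v\in\cH$ we have $d_p(u,v)\le\|u-v\|_\infty$ and
\[
d_p(u,v)^p\le\int(v-u)_+^p\,\mu_u+\int(u-v)_+^p\,\mu_v\le I_p(u,v).
\]
\end{lem}

\begin{proof}
Use the path $u_t=(1-t)u+tv$. The first bound is clear. By Lemma \ref{lem:comp}, $\int(v-u)_+^p\,\mu_{u_t}$ is largest at $t=0$, and $\int(u-v)_+^p\,\mu_{u_t}$ is largest at $t=1$.
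\end{proof}

\subsection{Rearrangements}

Let $f$ be an integrable function on a nonatomic probability space $(X,\nu)$. We write $f^*$ for the nondecreasing function on $(0,1)$ with the same distribution as $f$. Recall that
\begin{equation}\label{eq:bath}
\int_0^sf^*=\min\Big\{\int f\,d\gamma\;\Big|\;0\le\gamma\le\nu,\ \gamma(X)=s\Big\}
=\sup_{c\in\R}\Big(cs-\int(c-f)_+\,d\nu\Big).
\end{equation}
The minimum is attained by the restriction of $\nu$ to a set. We also need the inequality of Hardy, Littlewood and P\'olya.

\begin{lem}\label{lem:hlp}
Let $a,b\in L^p(0,1)$, with $a$ nondecreasing. Suppose that $\int_0^sa\ge\int_0^sb$ for all $s$, with equality at $s=1$. Then $\|a\|_p\le\|b\|_p$.
\end{lem}

\begin{proof}
For each $c$ we have $\int(a-c)_+=\max_s\int_s^1(a-c)\le\int(b-c)_+$. In the same way, $\int(c-a)_+\le\int(c-b)_+$. For $p=1$, take $c=0$. For $p>1$, integrate the first inequality over $c>0$ and the second over $c<0$, with weight $p(p-1)|c|^{p-2}$.
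\end{proof}

\section{First metric properties of $\cH$}\label{sec:metric}

In this section we compute $d_p(u,v)$ for fixed $u,v\in\cH$. The computation uses a smooth family that approximates the largest admissible function below $\min(u,v-\tau)$. From it we obtain both a lower bound for the length of every path and a path that nearly attains the bound.

\subsection{A family of smooth envelopes}\label{sec:family}

For $\beta\ge1$ and $\tau\in\R$, let $w_\tau\in\cH$ solve
\begin{equation}\label{eq:w}
\log F[w_\tau]=\beta w_\tau+h_\tau,\qquad
h_\tau=\log\big(e^{-\beta u}F[u]+e^{\beta(\tau-v)}F[v]\big).
\end{equation}
Equivalently, $\mu_{w_\tau}=\alpha_\tau+\gamma_\tau$, where
\[
\alpha_\tau=e^{\beta(w_\tau-u)}\mu_u,\qquad\gamma_\tau=e^{\beta(w_\tau+\tau-v)}\mu_v .
\]
Primes will denote derivatives in $\tau$. We set
\[
m(\tau)=\gamma_\tau(M),\qquad
R=R_\beta=\|v-u\|_\infty+\beta^{-1}\big\|\log(F[v]/F[u])\big\|_\infty .
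\]

\begin{lem}\label{lem:family}
The function $w_\tau(x)$ is smooth in $(\tau,x)$, and the following hold.
\begin{enumerate}
\item $0\le u-w_\tau\le\beta^{-1}\log(1+e^{\beta(R+\tau)})$ and $0\le v-\tau-w_\tau\le\beta^{-1}\log(1+e^{\beta(R-\tau)})$.
\item $w_\tau''<0$, and at each point $-w_\tau'$ increases from $0$ to $1$ as $\tau$ runs through $\R$.
\item $m$ is an increasing diffeomorphism $\R\to(0,1)$, and $m(\tau)=-\int w'_\tau\,\mu_{w_\tau}$.
\item The inverse $\lambda_\beta$ of $m$ satisfies
\begin{gather}
|\lambda_\beta(s)|\le R_\beta+\beta^{-1}\log\frac1{s(1-s)},\label{eq:tail}\\
\int_0^{m(\tau)}\lambda_\beta=E(w_\tau)-E(u)+\tau m(\tau),\qquad
\int_0^1\lambda_\beta=E(v)-E(u).\label{eq:prim}
\end{gather}
\end{enumerate}
\end{lem}

\begin{proof}
The linearization of \eqref{eq:w} is $L\phi=F[w_\tau]^{-1}\dv(T_{w_\tau}\nabla\phi)-\beta\phi$, which is invertible on H\"older spaces. Smoothness follows from the implicit function theorem and uniqueness.

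Write $\gamma_\tau=\theta\mu_{w_\tau}$. Then
\begin{equation}\label{eq:theta}
\frac\theta{1-\theta}=e^{\beta(\tau+u-v)}\frac{F[v]}{F[u]}\in\big[e^{\beta(\tau-R)},\,e^{\beta(\tau+R)}\big],
\end{equation}
and $h'_\tau=\beta\theta$, $h''_\tau=\beta^2\theta(1-\theta)$. Moreover,
\[
h_\tau=\log F[u]-\beta u-\log(1-\theta)=\log F[v]-\beta(v-\tau)-\log\theta .
\]
Statement (1) now follows from Lemma \ref{lem:max}.

Differentiating \eqref{eq:w} gives $Lw'_\tau=\beta\theta$. At the extrema of $w'_\tau$, this shows that $\min\theta\le-w'_\tau\le\max\theta$. Differentiating again and using the concavity of $\log F$ gives $Lw''_\tau\ge h''_\tau>0$, so the maximum of $w''_\tau$ is negative. Together with \eqref{eq:theta}, this proves (2).

Integrating $Lw'_\tau=\beta\theta$ against $\mu_{w_\tau}$ gives the formula in (3). We have $m'=\beta\int(w'_\tau+1)\gamma_\tau>0$. Also, \eqref{eq:theta} gives $m\le e^{\beta(R+\tau)}$ and $1-m\le e^{\beta(R-\tau)}$. This proves (3) and \eqref{eq:tail}.

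By (3), $\frac d{d\tau}E(w_\tau)=-m$. So both sides of the first identity in \eqref{eq:prim} have derivative $\tau m'$, and both tend to zero as $\tau\to-\infty$. The right side equals $E(w_\tau+\tau)-E(u)-\tau(1-m)$. Letting $\tau\to\infty$ gives the second identity.
\end{proof}

\subsection{A lower bound for lengths}

We next show that $w_\tau$ nearly attains the supremum in \eqref{eq:Lambda}. The same computation controls the dependence of $\Lambda_s(u,v)$ on $v$.

\begin{lem}\label{lem:minimax}
Let $s=m(\tau)$. Then $\int_0^s\lambda_\beta\le\Lambda_s(u,v)$, and for every $\tilde v\in\cH$,
\[
\Lambda_s(u,\tilde v)\le\int_0^s\lambda_\beta+\int(\tilde v-v)\,\gamma_\tau+\frac1\beta .
\]
\end{lem}

\begin{proof}
For the first inequality, take $y=w_\tau$ in \eqref{eq:Lambda}, and use $w_\tau\le\min(u,v-\tau)$ and \eqref{eq:prim}. For the second, let $y\in\cH$. By \eqref{eq:E},
\begin{align*}
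E(y)-E(w_\tau)&\le\int(y-w_\tau)\,\alpha_\tau+\int(y-w_\tau)\,\gamma_\tau\\
&\le(1-s)\max(y-u)+s\max(y-\tilde v)+\int(\tilde v-v)\,\gamma_\tau+s\tau\\
&\qquad+\int(u-w_\tau)\,\alpha_\tau+\int(v-\tau-w_\tau)\,\gamma_\tau .
\end{align*}
Since $xe^{-\beta x}\le1/(e\beta)$, the last two integrals add up to less than $1/\beta$. Now apply \eqref{eq:prim}.
\end{proof}

By \eqref{eq:E}, $\Lambda_0=0$ and $\Lambda_1=E(v)-E(u)$. Taking $\tilde v=v$ in the lemma, we see that the convex functions $\int_0^s\lambda_\beta$ converge uniformly to $\Lambda_s(u,v)$ as $\beta\to\infty$. Hence $\Lambda_s$ is convex, and $\lambda_\beta$ converges almost everywhere to
\[
\lambda=\lambda(u,v):=\partial_s\Lambda_s(u,v).
\]
By \eqref{eq:tail}, the convergence holds in $L^r(0,1)$ for all $r<\infty$, and $|\lambda|\le\|v-u\|_\infty$. From the definitions,
\begin{equation}\label{eq:shift}
\int_0^1\lambda(u,v)=E(v)-E(u),\qquad\lambda(u+a,v+b)=\lambda(u,v)+b-a\quad(a,b\in\R).
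\end{equation}

\begin{prop}\label{prop:lower}
Every piecewise smooth path from $u$ to $v$ has length at least $\|\lambda\|_p$.
\end{prop}

\begin{proof}
We have $\gamma_\tau\le\mu_v$ by Lemma \ref{lem:family}(1). Apply \eqref{eq:bath} in Lemma \ref{lem:minimax} and let $\beta\to\infty$. This gives
\[
\Lambda_s(u,v)-\Lambda_s(u,\tilde v)\ge\int_0^s(v-\tilde v)^*,
\]
where the rearrangement is taken with respect to $\mu_v$. The inequality holds for all $u,v,\tilde v\in\cH$.

Given a path $u_t$ and a partition of $[0,1]$, apply it to the triples $(u,u_{t_i},u_{t_{i-1}})$ and sum, using $\Lambda_s(u,u)=0$. Let $\dot u_t^*$ be the rearrangement of $\dot u_t$ with respect to $\mu_{u_t}$. By \eqref{eq:bath}, $\int_0^sf^*$ is positively homogeneous and Lipschitz in $f$ for the uniform norm, and $t\mapsto\int_0^s\dot u_t^*$ is piecewise continuous. Refining the partition therefore gives
\[
\int_0^s\lambda\ge\int_0^sG,\qquad G:=\int_0^1\dot u_t^*\,dt .
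\]
For $s=1$, both sides equal $E(v)-E(u)$. By Lemma \ref{lem:hlp} and Minkowski's inequality, $\|\lambda\|_p\le\|G\|_p\le L_p(u_t)$.
\end{proof}

\subsection{Almost minimizing paths}

For $0<t<1$, define
\begin{equation}\label{eq:path}
u_t=\max_{\tau\in\R}\,(w_\tau+t\tau).
\end{equation}

\begin{prop}\label{prop:path}
Formula \eqref{eq:path} defines a smooth path in $\cH$. It converges uniformly to $u$ as $t\to0$ and to $v$ as $t\to1$, and
\[
\int_0^1\!\!\int_M|\dot u_t|^p\,\mu_{u_t}\,dt=\|\lambda_\beta\|_p^p .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:family}(2), the maximum at $x$ is attained at the unique $\tau=\tau(t,x)$ with $-w'_\tau(x)=t$. This function is smooth, so $u_t$ is smooth and $\dot u_t(x)=\tau(t,x)$.

For each $\sigma\in\R$, the function $u_t-w_\sigma-t\sigma$ is nonnegative and vanishes on $\{\dot u_t=\sigma\}$. On that set we thus have $du_t=dw_\sigma$ and $\nabla^2u_t\ge\nabla^2w_\sigma$. Hence $u_t\in\cH$ by (A1). The limits at the endpoints follow from Lemma \ref{lem:family}(1) and the inequalities $w_\tau+t\tau\le u_t\le(1-t)u+tv$.

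Let $\sigma$ be a regular value of $\dot u_t$. On the boundary of the smooth domain $\{\dot u_t<\sigma\}=\{-w'_\sigma>t\}$, the gradient of $u_t-w_\sigma$ vanishes. So \eqref{eq:div} and the divergence theorem give
\[
\mu_{u_t}(\dot u_t<\sigma)=\mu_{w_\sigma}(-w'_\sigma>t).
\]
By the theorems of Sard and Fubini, for almost every $\sigma$ this holds for almost every $t$. For such $\sigma$,
\[
\int_0^1\mu_{u_t}(\dot u_t<\sigma)\,dt=-\int w'_\sigma\,\mu_{w_\sigma}=m(\sigma).
\]
Thus $\dot u_t(x)$, as a function on $(0,1)\times M$ with the measure $\mu_{u_t}\,dt$, has the same distribution as $\lambda_\beta$.
\end{proof}

By H\"older's inequality, and by Lemma \ref{lem:upper} near the endpoints, $d_p(u,v)\le\|\lambda_\beta\|_p$. Letting $\beta\to\infty$ and using Proposition \ref{prop:lower}, we obtain the distance formula.

\begin{thm}\label{thm:formula}
For all $u,v\in\cH$, we have $d_p(u,v)=\|\lambda(u,v)\|_{L^p(0,1)}$.
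\end{thm}

\subsection{$\cH$ is a metric space}

It remains to see that this number is positive when $u\ne v$. We prove a quantitative statement.

\begin{thm}\label{thm:equiv}
With $K=2^{3+2k/p}$, we have $d_p\le I_p^{1/p}\le Kd_p$. In particular, $d_p$ is a metric.
\end{thm}

\begin{proof}
The first inequality is Lemma \ref{lem:upper}. Let $w=w_0$ and $z=(u+v)/2$. Since $w\le\min(u,v)$, we have $|u-v|\le2(z-w)$. By \eqref{eq:conc} and Lemma \ref{lem:comp},
\begin{equation}\label{eq:step}
I_p(u,v)\le2^{k+p+1}\int(z-w)^p\,\mu_z\le2^{k+p}\int\big((u-w)^p+(v-w)^p\big)\,\mu_w .
\end{equation}

For $\tau>0$, set $y=(w+v)/2-2\tau$. Then $y\le v-2\tau$. Since $w_\tau\le w$, we also have $\{v-w>4\tau\}\subset\{y>w_\tau\}$. Using \eqref{eq:conc} and Lemma \ref{lem:comp} again,
\[
\mu_w(v-w>4\tau)\le2^k\mu_y(y>w_\tau)\le2^k\mu_{w_\tau}(w_\tau<v-2\tau)\le2^k\big(1-m(\tau)+e^{-\beta\tau}\big).
\]
In the last step we bounded $\alpha_\tau$ by its total mass and $\gamma_\tau$ by its density. Comparing $(w+u)/2-2\tau$ with $w_{-\tau}-\tau\le w$ in the same way gives
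\[
\mu_w(u-w>4\tau)\le2^k\big(m(-\tau)+e^{-\beta\tau}\big).
\]
Now $1-m(\tau)+m(-\tau)$ is the measure of $\{|\lambda_\beta|>\tau\}$. Integrating against $4^pp\tau^{p-1}d\tau$ therefore bounds the last integral in \eqref{eq:step} by $2^{k+2p}\|\lambda_\beta\|_p^p+O(\beta^{-p})$. Let $\beta\to\infty$.
\end{proof}

We write $\overline\cH_p$ for the completion of $(\cH,d_p)$.

\section{A logarithm map and the curvature of $\cH$}\label{sec:curv}

On a Hadamard manifold, the inverse of the exponential map preserves distances from the base point and does not increase any other distance. We now construct maps that have these two properties in the limit $\beta\to\infty$. They give an inequality for ordered triples, needed in Section \ref{sec:completion}, as well as the curvature bound.

\subsection{The logarithm}

Fix $z\in\cH$, and let $X=M\times(0,1)$ with the probability measure $\mu_z\otimes dr$. For $y\in\cH$, let $w^y_\tau$ be the family of Subsection \ref{sec:family} for the pair $(z,y)$. Put $a^y_\tau=e^{\beta(w^y_\tau-z)}$. At each point, $a^y_\tau$ decreases strictly from $1$ to $0$ as $\tau$ increases.

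\begin{dfn}
For $(x,r)\in X$, let $\ell_y(x,r)$ be the unique $\tau$ with $a^y_\tau(x)=r$. We omit the dependence on $z$ and $\beta$ from the notation.
\end{dfn}

The set $\{\ell_y>\tau\}$ has measure $\int a^y_\tau\,\mu_z=1-m(\tau)$. So $\ell_y$ is distributed like the function $\lambda_\beta$ of the pair $(z,y)$. Consequently,
\begin{equation}\label{eq:log}
\int_X\ell_y=E(y)-E(z),\qquad\lim_{\beta\to\infty}\|\ell_y\|_p=d_p(z,y).
\end{equation}
By \eqref{eq:tail}, $(|\ell_y|-\|y-z\|_\infty)_+$ tends to zero in every $L^q(X)$ with $q<\infty$.

\begin{lem}\label{lem:mono}
If $y\le\tilde y+c$ for a constant $c$, then $\ell_y\le\ell_{\tilde y}+c+C/\beta$, where $C=\|\log(F[\tilde y]/F[y])\|_\infty$.
\end{lem}

\begin{proof}
Put $c'=c+C/\beta$. Then $e^{\beta(\tau+c'-y)}F[y]\ge e^{\beta(\tau-\tilde y)}F[\tilde y]$. By Lemma \ref{lem:max}, $a^y_{\tau+c'}\le a^{\tilde y}_\tau$ for all $\tau$. Take $\tau=\ell_{\tilde y}(x,r)$.
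\end{proof}

\begin{prop}\label{prop:emi}
For all $u,v\in\cH$, we have $\limsup_{\beta\to\infty}\|\ell_v-\ell_u\|_p\le d_p(u,v)$.
\end{prop}

\begin{proof}
Let $D=\ell_v-\ell_u$, and choose a sequence $\beta\to\infty$ that realizes the upper limit. The monotone functions $D^*$ are bounded in $L^{p+1}$. By Helly's theorem we may assume that they converge in $L^p$ to a nondecreasing function $a$.

Fix $s$ and $y\in\cH$. Choose $S\subset X$ of measure $s$ with $\int_SD=\int_0^sD^*$. Use Lemma \ref{lem:mono} to compare $\ell_y$ with $\ell_v$ on $S$, and with $\ell_u$ off $S$. We get
\[
E(y)-E(u)=\int_X(\ell_y-\ell_u)\le(1-s)\max(y-u)+s\max(y-v)+\int_0^sD^*+O(1/\beta).
\]
Let $\beta\to\infty$, and then take the supremum over $y$. This gives $\int_0^s\lambda(u,v)\le\int_0^sa$. At $s=1$ equality holds by \eqref{eq:log}. Lemma \ref{lem:hlp} and Theorem \ref{thm:formula} finish the proof.
\end{proof}

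\begin{cor}\label{cor:order}
If $u\le z\le v$ in $\cH$, then $d_p(u,z)^p+d_p(z,v)^p\le d_p(u,v)^p$. Consequently, every decreasing, $d_p$-bounded sequence in $\cH$ is Cauchy.
\end{cor}

\begin{proof}
By \eqref{eq:log}, $\ell_z\to0$ in $L^p$. So by Lemma \ref{lem:mono}, the positive part of $\ell_u$ and the negative part of $\ell_v$ tend to zero in $L^p$. Now apply Proposition \ref{prop:emi} and the inequality $(a+b)^p\ge a^p+b^p$ for $a,b\ge0$.

For a decreasing sequence and $i<j$, it follows that $d_p(u_i,u_j)^p\le d_p(u_1,u_j)^p-d_p(u_1,u_i)^p$. Hence $d_p(u_1,u_j)$ is nondecreasing, and if it is bounded, the sequence is Cauchy.
\end{proof}

\subsection{Midpoints}

To bound the curvature, we need to know that $\ell_u$ and $\ell_v$ are nearly opposite when $z$ is the midpoint of the path \eqref{eq:path}. The next lemma provides this.

\begin{lem}\label{lem:contact}
Let $y\in\cH$, $f\in C^0(M)$ and $c>0$. Suppose that for every $x\in M$ there is $q_x\in\cH$ with
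\[
F[q_x]\ge c,\qquad q_x\le\min\big(z,\,y-f(x)\big),\qquad q_x(x)=z(x).
\]
Then $(f-\ell_y)_+\to0$ in $L^1(X)$ as $\beta\to\infty$.
\end{lem}

\begin{proof}
Fix $\tau\in\R$ and $\epsilon>0$, and write $w=w^y_\tau$ and $a=a^y_\tau$. Let $U=\{f>\tau+\epsilon\}$ and $Q=\{f\ge\tau+2\epsilon\}$. We first show that $a\to1$ uniformly on $Q$, which we may assume to be nonempty.

Choose $C>0$ with $e^{-C}(F[z]+F[y])\le c$. For $x\in U$, the function $q=q_x-C/\beta$ satisfies
\[
F[q]\ge e^{\beta(q-z)}F[z]+e^{\beta(q+\tau-y)}F[y].
\]
So $q\le w$ by Lemma \ref{lem:max}. Evaluating at $x$, and using continuity, we find that on $\overline U$
\[
0\le z-w\le C/\beta\qquad\text{and}\qquad z\le y-\tau-\epsilon .
\]

Let $\psi:M\to[0,1]$ be smooth, equal to $0$ on $Q$ and to $1$ off $U$. For large $\beta$, the function $\tilde z=z-2C\psi/\beta$ lies in $\cH$. The difference $\tilde z-w$ is nonnegative on $Q$ and negative on $\partial U$. Its maximum over $\overline U$ is therefore attained at some $x_0\in U$. At $x_0$,
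\[
F[\tilde z]\le F[w]\le aF[z]+e^{-\beta\epsilon}F[y].
\]
Since $F[\tilde z]\to F[z]$ uniformly, $a(x_0)\to1$. For $x\in Q$ we have $(z-w)(x)\le(\tilde z-w)(x_0)\le(z-w)(x_0)$, and so $a(x)\ge a(x_0)$. This proves the claim.

The set $\{f\ge\tau+2\epsilon,\ \ell_y\le\tau\}\subset X$ has measure $\int_Q(1-a)\,\mu_z$, which tends to zero. A fixed finite number of these sets, with $\tau\in\epsilon\mathbb Z$, cover $\{f-\ell_y>3\epsilon\}$. Thus $(f-\ell_y)_+\to0$ in measure. It is bounded in $L^2$, so it tends to zero in $L^1$.
\end{proof}

\begin{thm}\label{thm:cat}
The space $\overline\cH_2$ is $\mathrm{CAT}(0)$.
\end{thm}

\begin{proof}
Write $d=d_2$. By \cite[Prop.~I.5.1]{Ba}, it suffices to find, for all $u,v\in\overline\cH_2$, a point $z$ such that
\begin{equation}\label{eq:BT}
d(y,z)^2\le\tfrac12d(y,u)^2+\tfrac12d(y,v)^2-\tfrac14d(u,v)^2\qquad\text{for all }y.
\end{equation}

First let $u,v\in\cH$. Let $z=z_j$ be the point $u_{1/2}$ of the path \eqref{eq:path} with parameter $\beta=j$. Since $w_0\le z_j\le(u+v)/2$, the $z_j$ are uniformly bounded by Lemma \ref{lem:family}(1). Proposition \ref{prop:path} and the Cauchy--Schwarz inequality give
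\begin{equation}\label{eq:eta}
d(u,z)^2+d(z,v)^2\le\tfrac12\|\lambda_j\|_2^2=\tfrac12d(u,v)^2+\eta_j,\qquad\eta_j\to0 .
\end{equation}
Put $\delta_j=E(u)+E(v)-2E(z)$. By \eqref{eq:shift}, replacing $z$ with $z+\delta_j/2$ lowers the left side of \eqref{eq:eta} by $\delta_j^2/2$. By the triangle inequality, the result is still at least $\frac12d(u,v)^2$. Hence $\delta_j^2\le2\eta_j$.

Now fix $j$, and consider logarithms at $z$ with a new parameter $\beta\to\infty$. Let $f=\frac12\dot u_{1/2}$. For $x\in M$, put $\sigma=2f(x)$ and $q_x=w_\sigma+\sigma/2$, where $w_\sigma$ is the family that defines $z$. Then $q_x\le z$, with equality at $x$, and
\[
q_x\le v-f(x),\qquad q_x\le u+f(x).
\]
Since $\sigma$ stays in a compact set, $F[q_x]$ has a positive lower bound. So Lemma \ref{lem:contact} applies to the pairs $(v,f)$ and $(u,-f)$. It shows that the negative part of $\ell_u+\ell_v$ tends to zero in $L^1$. By \eqref{eq:log}, $\|\ell_u+\ell_v\|_1\to\delta_j$.

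For $y\in\cH$ we have
\[
\|\ell_u-\ell_y\|_2^2+\|\ell_v-\ell_y\|_2^2=\|\ell_u\|_2^2+\|\ell_v\|_2^2+2\|\ell_y\|_2^2-2\int_X\ell_y(\ell_u+\ell_v).
\]
Let $\beta\to\infty$, using Proposition \ref{prop:emi} on the left and \eqref{eq:log}, with the remark after it, on the right. Since $d(u,z)^2+d(z,v)^2\ge\frac12d(u,v)^2$, we obtain
\[
d(y,z_j)^2\le\tfrac12d(y,u)^2+\tfrac12d(y,v)^2-\tfrac14d(u,v)^2+\delta_j\|y-z_j\|_\infty .
\]
Taking $y=z_i$ and using \eqref{eq:eta} shows that $(z_j)$ is Cauchy. Its limit satisfies \eqref{eq:BT} for $y\in\cH$, and hence for all $y$.

For general $u$ and $v$, take $u_i\to u$ and $v_i\to v$ with $u_i,v_i\in\cH$. Let $\bar z_i$ be the point just constructed for $(u_i,v_i)$. By \eqref{eq:BT}, it lies within $\frac12d(u_i,v_i)$ of both $u_i$ and $v_i$. Applying \eqref{eq:BT} to $\bar z_j$ with $y=\bar z_i$ then shows that $(\bar z_i)$ is Cauchy. Its limit is the required point.
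\end{proof}

\section{Cauchy sequences and $L^p$ convergence}\label{sec:cauchy}

The measures $\mu_{u_j}$ of a Cauchy sequence may concentrate on sets of small volume. For this reason, it is not evident that the almost-everywhere limit of the $u_j$ determines a point of $\overline\cH_p$. We prove that it does by estimating $u-v$ in $L^p(\mu_y)$, uniformly in a third function $y$.

\subsection{A uniform estimate}

The segment from $v$ to $u$ may leave $\cH$ when it is prolonged past $u$. The next lemma finds an element of $\cH$ below the prolongation, at a controlled distance.

\begin{lem}\label{lem:extra}
Let $u,v\in\cH$, $b\ge1$ and $\epsilon>0$. There is $q\in\cH$ with
\[
q\le v+b(u-v),\qquad d_p(q,v)^p\le b^{k+p}I_p(u,v)+\epsilon .
\]
\end{lem}

\begin{proof}
Put $f=v+b(u-v)$, and use (A4) to solve $F[q]=b^ke^{\beta(q-f)}F[u]$. Let $z=q/b+(1-1/b)v$, so that $z-u=(q-f)/b$. At a maximum of $q-f$, we have $b^{-k}F[q]\le F[z]\le F[u]$ by \eqref{eq:conc} and Lemma \ref{lem:max}. Hence $q\le f$ everywhere, and $\mu_q\le b^k\mu_u$.

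It follows that $\int(q-v)_+^p\,\mu_v\le b^p\int|u-v|^p\,\mu_v$. Also, $(v-q)_+\le b|u-v|+(f-q)$, and
\[
\int(f-q)^p\,\mu_q=b^k\int(f-q)^pe^{-\beta(f-q)}\,\mu_u=O(\beta^{-p}).
\]
Thus $\limsup_{\beta\to\infty}\int(v-q)_+^p\,\mu_q\le b^{k+p}\int|u-v|^p\,\mu_u$. Now apply Lemma \ref{lem:upper}.
\end{proof}

\begin{prop}\label{prop:holder}
Let $u,v,y\in\cH$, and put $D=d_p(y,u)+d_p(y,v)$. Then
\[
\|u-v\|_{L^p(\mu_y)}\le4K^2D^{\frac k{k+p}}\,d_p(u,v)^{\frac p{k+p}}.
\]
\end{prop}

\begin{proof}
Assume $u\ne v$, and take $q$ from Lemma \ref{lem:extra}. Then $b(v-u)_+\le|v-y|+|y-q|$. By Theorem \ref{thm:equiv},
\[
b\,\|(v-u)_+\|_{L^p(\mu_y)}\le K\big(d_p(y,v)+d_p(y,q)\big)\le K\big(2d_p(y,v)+d_p(v,q)\big).
\]
Let $\epsilon\to0$, and add the inequality with $u$ and $v$ exchanged. The result is
\[
\|u-v\|_{L^p(\mu_y)}\le2Kb^{-1}D+2K^2b^{k/p}d_p(u,v).
\]
Choose $b=(D/d_p(u,v))^{p/(k+p)}$, which is at least $1$.
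\end{proof}

\subsection{Existence and uniqueness of the limit}

\begin{thm}\label{thm:inj}
Every $d_p$-Cauchy sequence in $\cH$ converges in $L^p(M)$. Two such sequences are equivalent if and only if their limits agree. Passing to the limit therefore defines a continuous injection $\iota:\overline\cH_p\to L^p(M)$.
\end{thm}

\begin{proof}
Proposition \ref{prop:holder} with $y=0$ shows that the limit exists and that $\iota$ is well defined and continuous.

Suppose that the Cauchy sequences $(u_j)$ and $(v_j)$ have the same limit $u$. Let $Y$ be the $d_p$-bounded set of all their terms. By Proposition \ref{prop:holder}, there are numbers $\epsilon_j\to0$ such that
\[
\|u_j-u_l\|_{L^p(\mu_y)}+\|v_j-v_l\|_{L^p(\mu_y)}\le\epsilon_j\qquad(l\ge j,\ y\in Y).
\]
For fixed $y$, the measure $\mu_y$ has a bounded density, so we may let $l\to\infty$. We obtain $\|u_j-v_j\|_{L^p(\mu_y)}\le\epsilon_j$ for all $y\in Y$. Now take $y=u_j$ and $y=v_j$. This gives $d_p(u_j,v_j)^p\le I_p(u_j,v_j)\le2\epsilon_j^p$.
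\end{proof}

\section{The completion of $\cH$}\label{sec:completion}

It remains to find the image of $\iota$. We first describe the closure of $\cH$ in $L^1(M)$, then extend $\mu_u$ to this closure, and finally single out the functions of finite energy.

\subsection{Weakly admissible functions}

We use the following classical facts on subharmonic functions. An integrable function $u$ with $\Delta u\ge-C_0$ has a canonical upper semicontinuous representative, which equals its essential upper limit at every point. We always use this representative. A decreasing limit of such functions is either identically $-\infty$ or again such a function, and in the second case the convergence holds in $L^1$. Finally, if such functions $u_j$ converge to $u$ in $L^1$, then Hartogs' lemma states that
\begin{equation}\label{eq:hartogs}
\limsup_{j\to\infty}\max_Q(u_j-f)\le\max_Q(u-f)
\end{equation}
for every compact set $Q$ and continuous function $f$.

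\begin{dfn}
Let $\cP$ be the set of upper semicontinuous functions $u:M\to[-\infty,\infty)$, not identically $-\infty$, with the following property. Whenever $\psi$ is smooth and $u-\psi$ has a finite local maximum at $x$, we have $j\psi(x)\in\overline\cO$.
\end{dfn}

\begin{prop}\label{prop:approx}
Every $u\in\cP$ is the pointwise limit of a decreasing sequence in $\cH$. Conversely, every $L^1$ limit of elements of $\cH$ belongs to $\cP$.
\end{prop}

\begin{proof}
Let $u\in\cP$, let $f\ge u$ be smooth, and solve $F[w]=e^{\beta(w-f)}F[0]$ with $\beta>1$. At a maximum of $w-f$, (A1) gives $jf\in\cO$ and $F[w]\le F(jf)$. The last quantity is bounded in terms of $f$, because $F^{1/k}$ lies below its tangent plane at the origin. Hence $w\le f+C/\beta$.

Next, put $\epsilon=1/\beta$, and let $x$ be a maximum point of $(1-\epsilon)u-w$. Then $jw(x)\in(1-\epsilon)\overline\cO$. By concavity and continuity, $F[w]\ge\epsilon^kF[0]$ at $x$. This means that $w(x)\ge f(x)-k\beta^{-1}\log\beta$. Since $u\le f$, we conclude that on all of $M$
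\[
u-w\le\beta^{-1}(\osc f+k\log\beta).
\]

Now let $\tilde f>u$ be continuous. By compactness, there are $\delta>0$ and a smooth $f$ with $u\le f\le\tilde f-2\delta$. For large $\beta$, the estimates above give $u<w+\delta<\tilde f$. Choose continuous functions $f_j>u$ that decrease to $u$. Applying this construction inductively, with $\tilde f=\min(f_j,u_{j-1})$, produces the required sequence $u_j$.

For the converse, let $u_j\to u$ in $L^1$ with $u_j\in\cH$. Suppose that $u-\psi$ has a finite local maximum at $x$. After adding a term of fourth order to $\psi$, we may assume that the maximum is strict on a closed ball $Q$ about $x$. Since the maximum of $u-\psi$ on $Q$ is also its essential supremum, $\liminf\max_Q(u_j-\psi)\ge(u-\psi)(x)$. By \eqref{eq:hartogs}, the maximum points $x_j$ of $u_j-\psi$ on $Q$ then converge to $x$. For large $j$ they are interior points, so $j\psi(x_j)\in\cO$ by (A1).
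\end{proof}

\subsection{The measure of a bounded function}

\begin{lem}\label{lem:bounded}
Let $u\in\cP$ be bounded, and let $u_j\in\cH$ decrease to $u$. Then $\mu_{u_j}$ converges weakly to a probability measure $\mu_u$ that depends only on $u$. Moreover, $\chi(u_j)\mu_{u_j}\to\chi(u)\mu_u$ weakly for every continuous $\chi:\R\to\R$.
\end{lem}

\begin{proof}
The sequence $(u_j)$ is uniformly bounded, so it is $d_1$-Cauchy by Lemma \ref{lem:upper} and Corollary \ref{cor:order}. By Theorem \ref{thm:inj}, interlacing two such sequences gives another Cauchy sequence. For the first claim, it is thus enough to show that $\mu_{v_j}$ converges weakly for every uniformly bounded $d_1$-Cauchy sequence $(v_j)$.

Let $\psi\in\cH$ and $0<t<1$. By \eqref{eq:E} and Proposition \ref{prop:holder}, the numbers $E((1-t)v_j+t\psi)$ form a Cauchy sequence. The same is true with $\psi$ replaced by $0$. Hence
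\[
\frac{E((1-t)v_j+t\psi)-E((1-t)v_j)}t=\int_0^1\!\!\int_M\psi\,\mu_{(1-t)v_j+tr\psi}\,dr
\]
converges as $j\to\infty$. By \eqref{eq:conc}, the probability measures on the right dominate $(1-t)^k\mu_{v_j}$. So the right side differs from $\int\psi\,\mu_{v_j}$ by at most $2kt\|\psi\|_\infty$. Since $t$ is arbitrary, $\int\psi\,\mu_{v_j}$ converges. Every smooth function is a multiple of an element of $\cH$, so the first claim follows.

For the second claim, we may assume that $\chi$ is Lipschitz. By Theorem \ref{thm:equiv},
\[
\int|\chi(u_j)-\chi(u_i)|\,\mu_{u_j}\le C\,d_1(u_i,u_j).
\]
For fixed $i$, we have $\chi(u_i)\mu_{u_j}\to\chi(u_i)\mu_u$ as $j\to\infty$. Then $\chi(u_i)\mu_u\to\chi(u)\mu_u$ by dominated convergence.
\end{proof}

\subsection{Unbounded functions and the proof of the main result}

Choose a smooth, even, convex function $\rho$ with $\rho(t)=|t|$ for $|t|\ge1$, and set
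\[
{\max}_\delta(a,b)=\tfrac12\big(a+b+\delta\rho((a-b)/\delta)\big).
\]
This is nondecreasing in $a$, $b$ and $\delta$, and it equals $\max(a,b)$ when $|a-b|\ge\delta$. For $u,v\in\cH$, the jet of ${\max}_\delta(u,v)$ is a convex combination of $ju$ and $jv$ plus a term $(0,B)$ with $B\ge0$. Hence ${\max}_\delta(u,v)\in\cH$.

Let $u_j\in\cH$ decrease to $u\in\cP$. For $N>0$, the functions $u_j^N={\max}_{1/j}(u_j,-N)$ decrease to $u^N=\max(u,-N)$, which is a bounded element of $\cP$. Suppose that $\chi$ is continuous and vanishes on a neighborhood of $(-\infty,-N]$. Then $\chi(u_j)\mu_{u_j}=\chi(u_j^N)\mu_{u_j^N}$ for large $j$, and Lemma \ref{lem:bounded} gives
\begin{equation}\label{eq:vague}
\chi(u_j)\mu_{u_j}\to\chi(u)\mu_{u^N}\qquad\text{weakly}.
\end{equation}
The left side does not involve $N$. So for $N'>N$, the measures $\mu_{u^{N'}}$ and $\mu_{u^N}$ agree on $\{u>-N\}$.

\begin{dfn}
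For $u\in\cP$, let $\mu_u$ be the measure that is carried by $\{u>-\infty\}$ and agrees with $\mu_{u^N}$ on $\{u>-N\}$ for every $N$. Let $\cE^p$ be the set of $u\in\cP$ with $\mu_u(M)=1$ and $\int|u|^p\,\mu_u<\infty$.
\end{dfn}

\begin{prop}\label{prop:image}
Let $u_j\in\cH$ decrease to $u\in\cP$. The following are equivalent.
\begin{enumerate}
\item $u\in\cE^p$.
\item The sequence $(u_j)$ is $d_p$-bounded.
\item $u$ lies in the image of $\iota$.
\end{enumerate}
\end{prop}

\begin{proof}
After subtracting a constant, we may assume that $u_1\le0$. Let $\nu_j$ be the distribution of $u_j$ under $\mu_{u_j}$, and let $\nu$ be that of $u$ under $\mu_u$. By \eqref{eq:vague}, $\nu_j\to\nu$ vaguely on $\R$. By Lemma \ref{lem:upper} and Theorem \ref{thm:equiv}, statement (2) holds exactly when the $p$-th moments of the $\nu_j$ are bounded.

If (2) holds, the measures $\nu_j$ are tight. Hence $\nu$ has mass one and a finite $p$-th moment, which is (1).

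Assume (1). Then $\nu$ is a probability measure, so $\nu_j\to\nu$ weakly. For $l\ge j$ and $t>0$,
\[
\{u_j<-2t\}\subset\{u_j/2-t>u_l\}\subset\{u_l<-t\}.
\]
By \eqref{eq:conc} and Lemma \ref{lem:comp},
\[
\mu_{u_j}(u_j<-2t)\le2^k\mu_{u_j/2}(u_j/2-t>u_l)\le2^k\mu_{u_l}(u_l<-t).
\]
As $l\to\infty$, the upper limit of the right side is at most $2^k\mu_u(u\le-t)$. Integrating in $t$ gives $\int|u_j|^p\,\mu_{u_j}\le2^{k+p}\int|u|^p\,\mu_u$. This proves (2).

By Corollary \ref{cor:order}, (2) implies (3). Finally, assume (3), and let $(v_l)$ be a Cauchy sequence with limit $u$. For fixed $j$ and large $l$, \eqref{eq:hartogs} gives $v_l-1\le u_j\le0$. Corollary \ref{cor:order} then gives $d_p(u_j,0)\le d_p(v_l-1,0)$. The right side is bounded independently of $l$, which proves (2).
\end{proof}

By Proposition \ref{prop:approx}, the image of $\iota$ is contained in $\cP$. Combining Theorems \ref{thm:cat} and \ref{thm:inj} with Proposition \ref{prop:image}, we arrive at the main result.

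\begin{thm}\label{thm:main}
For every concave variational operator and every $p\in[1,\infty)$, the map $\iota$ is a bijection from $\overline\cH_p$ onto $\cE^p$. Under this bijection,
\[
d_p(u,v)=\lim_{j\to\infty}\|\lambda(u_j,v_j)\|_p,
\]
where $(u_j)$ and $(v_j)$ are any sequences in $\cH$ that decrease to $u$ and $v$. The space $(\cE^2,d_2)$ is $\mathrm{CAT}(0)$.
\end{thm}

\section{Application to conformal metrics and volume forms}\label{sec:appl}

We now verify (A1)--(A4) in the two settings of the introduction, and we describe the points of the completion more concretely in each.

\subsection{The Gursky--Streets space}

Let $\dim M=n=2k\ge4$, and assume that either $k=2$ or $g$ is locally conformally flat. Suppose that $A\in\Gamma_k^+=\{\sigma_1>0,\dots,\sigma_k>0\}$, with eigenvalues taken relative to $g$. Put
\[
N(\xi)=\tfrac12|\xi|^2g-\xi\otimes\xi,\qquad S(\xi,B)=A+B-N(\xi),
\]
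so that $A_u=S(ju)$. Define
\[
\cO=S^{-1}(\Gamma_k^+),\qquad F=\kappa^{-1}\sigma_k\circ S,\qquad\kappa=\int\sigma_k(A)\,dV_g .
\]
Because $n=2k$, the measure $\kappa\mu_u$ is the $\sigma_k$-curvature of $g_u=e^{-2u}g$ times the volume measure of $g_u$. For $k=2$, the Gursky--Streets norm of $\phi$ at $u$ is therefore $(\kappa\int\phi^2\mu_u)^{1/2}$.

We use three published facts. First, $\Gamma_k^+$ is a convex cone containing the positive definite matrices, $\sigma_k^{1/k}$ is concave on it, and the Newton tensor $T_{k-1}$ is positive definite on it \cite[Prop.~1]{V2}. Second, the tensor $T_{k-1}$ of the Schouten tensor of a metric is divergence free if $k=2$ or the metric is locally conformally flat \cite{V1}. Third, let $\Psi(x,t)>0$ be smooth, and suppose that there are constants $t_-<0<t_+$ with
\[
\Psi(\cdot,t_-)<\sigma_k^{1/k}(A)<\Psi(\cdot,t_+).
\]
Then $\sigma_k^{1/k}(A_w)=\Psi(x,w)$ has a smooth solution with $A_w\in\Gamma_k^+$ \cite[Thm.~1 and \S2]{V2}.

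\begin{prop}\label{prop:GS}
This $F$ is a concave variational operator of degree $k$.
\end{prop}

\begin{proof}
The eigenvalues of $N(\xi)$ are $\frac12|\xi|^2(-1,1,\dots,1)$. For $i\le k$ we have
\[
\sigma_i(-1,1,\dots,1)=\binom{n-1}i-\binom{n-1}{i-1}\ge0,
\]
so $N(\xi)$ lies in the closure of $\Gamma_k^+$. For two jets $J_i=(\xi_i,B_i)$ at the same point,
\[
S\big((1-t)J_0+tJ_1\big)=(1-t)S(J_0)+tS(J_1)+t(1-t)N(\xi_1-\xi_0).
\]
Adding an element of the closed cone preserves $\Gamma_k^+$ and does not decrease $\sigma_k$. This proves (A1).

The linearization of $A_u$ in the direction $\phi$ is the Hessian of $\phi$ with respect to $g_u$. The Newton tensor $T$ of $g_u$ is divergence free, so the linearization of $\kappa\mu_u$ is
\[
\dv_{g_u}(T\nabla_{g_u}\phi)\,dV_{g_u}=\dv\big(T_{k-1}(A_u)\nabla\phi\big)\,dV_g .
\]
This proves (A2). Condition (A3) follows from
\begin{equation}\label{eq:trace}
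0<\sigma_1(A_u)=\sigma_1(A)+\Delta u-(k-1)|du|^2 .
\end{equation}
For (A4), apply the third fact with $\Psi(x,t)=\kappa^{1/k}e^{(\beta t+h(x))/k}$.
\end{proof}

Theorems \ref{thm:formula} and \ref{thm:main} now give the first two theorems of the introduction. We next show that the points of the completion are measurable metrics, as claimed there.

\begin{thm}\label{thm:MT}
There is a constant $C$, depending only on $(M,g)$, such that
\[
\log\int_Me^{-ru}\,dV_g\le C\big(1+r^{k+1}d_1(0,u)\big)\qquad(u\in\cE^1,\ r\ge k-1).
\]
Consequently, the maps $u\mapsto e^{\pm2u}$ are continuous from $(\cE^p,d_p)$ to $L^r(M)$ for all $p,r\in[1,\infty)$.
\end{thm}

\begin{proof}
Let $q\in\cH$, $\phi=e^{-(k-1)q}$ and $L=-\Delta+(k-1)\sigma_1(A)$. By \eqref{eq:trace}, $L\phi>0$. Since $\sigma_1(A)>0$, the Green's function of $L$ has a positive lower bound. Hence $\min\phi\ge c\int L\phi\ge c'\int\phi$. Also, $\max q\ge E(q)\ge-d_1(0,q)$, by \eqref{eq:E}, \eqref{eq:shift} and Theorem \ref{thm:formula}. Therefore
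\[
\int e^{-(k-1)q}\,dV_g\le Ce^{(k-1)d_1(0,q)}.
\]
For $u\in\cH$, apply this to the function $q\le bu$ given by Lemma \ref{lem:extra} with $v=0$, $p=1$ and $b=r/(k-1)$. By Theorem \ref{thm:equiv}, this proves the inequality on $\cH$. Fatou's lemma extends it to $\cE^1$.

We have $d_1\le d_p$, and (A3) gives $\sup u\le C(1+\|u\|_{L^1})$. So along a $d_p$-convergent sequence, $e^{2u}$ and $e^{-2u}$ are bounded in every $L^r$. They converge in measure by Theorem \ref{thm:inj}, and hence in every $L^r$.
\end{proof}

A conformal class also carries the $L^2$ metric induced from the space of all Riemannian metrics. Clarke \cite[\S5.1]{Cl} showed that its completion for that metric is $\{\rho g\mid0\le\rho\in L^{n/2}\}$, with distance a constant multiple of $\|\rho_1^{n/4}-\rho_2^{n/4}\|_{L^2}$. Theorem \ref{thm:MT} thus has the following consequence.

\begin{cor}
The map $u\mapsto e^{-2u}g$ is a continuous injection from the Gursky--Streets completion into the $L^2$ completion of the conformal class.
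\end{cor}

\subsection{Donaldson's space of volume forms}

Let $(M,g)$ have volume one and any dimension. Take $F[u]=1+\Delta u$ on the set where this is positive. Conditions (A1)--(A3) hold with $k=1$. The equation $1+\Delta w=e^{\beta w+h}$ has constant sub- and supersolutions, which gives (A4). If $u\in L^1$ satisfies $\Delta u\ge-1$, then the functions $(1-t)e^{t\Delta}u$ lie in $\cH$ and converge to $u$ in $L^1$ as $t\to0$. By Proposition \ref{prop:approx}, $\cP$ consists of exactly these $u$. The third theorem of the introduction now follows from Theorem \ref{thm:main} and the next statement.

\begin{thm}
Let $u\in\cP$ with $\sup u=-1$. Then $u\in\cE^p$ if and only if $|u|^{(p+1)/2}\in W^{1,2}(M)$.
\end{thm}

\begin{proof}
Choose $u_j\in\cH$ decreasing to $u$, with $u_j\le-\frac12$. Integration by parts gives
\[
\int|u_j|^p\,\mu_{u_j}=\int\big(|u_j|^p+p|u_j|^{p-1}|\nabla u_j|^2\big)\,dV_g .
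\]
If $u\in\cE^p$, the left side is bounded by Proposition \ref{prop:image}. Then $|u_j|^{(p+1)/2}$ is bounded in $L^1$ and its gradient is bounded in $L^2$. By the Poincar\'e inequality it is bounded in $W^{1,2}$, so its limit lies in $W^{1,2}$.

Conversely, suppose that $|u|^{(p+1)/2}\in W^{1,2}$. Then $u\in W^{1,2}$, because $|u|\ge1$. Since $\Delta u\ge-1$, the functional
\[
\Phi(\phi)=\int\big(\phi-\langle\nabla\phi,\nabla u\rangle\big)\,dV_g
\]
is nonnegative on nonnegative functions $\phi\in W^{1,2}$. Put $\psi=u_j/2-u$, so that $|u_j|/2\le\psi\le|u|$. For $\chi(t)=\min(t_+,N)^p$ we get
\begin{align*}
\int\chi(\psi)\,\mu_{u_j/2}&=\Phi(\chi(\psi))-\int\chi'(\psi)|\nabla\psi|^2\,dV_g\\
&\le\Phi(\chi(|u|))\le\int\big(|u|^p+p|u|^{p-1}|\nabla u|^2\big)\,dV_g<\infty .
\end{align*}
Let $N\to\infty$ and use $\mu_{u_j}\le2\mu_{u_j/2}$. This bounds $\int|u_j|^p\,\mu_{u_j}$ independently of $j$. By Lemma \ref{lem:upper} and Proposition \ref{prop:image}, $u\in\cE^p$.
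\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} W.~Ballmann, \emph{Lectures on spaces of nonpositive curvature}, DMV Seminar 25, Birkh\"auser, 1995.

\bibitem{Be} R.~J.~Berman, \emph{From Monge--Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. \textbf{291} (2019).

\bibitem{Bh} R.~Bhatia, \emph{On the exponential metric increasing property}, Linear Algebra Appl. \textbf{375} (2003).

\bibitem{CC} E.~Calabi and X.~X.~Chen, \emph{The space of K\"ahler metrics II}, J. Differential Geom. \textbf{61} (2002).

\bibitem{Ch} X.~X.~Chen, \emph{The space of K\"ahler metrics}, J. Differential Geom. \textbf{56} (2000).

\bibitem{CH} X.~X.~Chen and W.~He, \emph{The space of volume forms}, Int. Math. Res. Not. (2011).

\bibitem{Cl} B.~Clarke, \emph{The completion of the manifold of Riemannian metrics with respect to its $L^2$ metric}, Ph.D. thesis, University of Leipzig, arXiv:0904.0159.

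\bibitem{D1} T.~Darvas, \emph{The Mabuchi completion of the space of K\"ahler potentials}, Amer. J. Math. \textbf{139} (2017).

\bibitem{D2} T.~Darvas, \emph{The Mabuchi geometry of finite energy classes}, Adv. Math. \textbf{285} (2015).

\bibitem{DDL} T.~Darvas, E.~Di Nezza and C.~H.~Lu, \emph{The metric geometry of singularity types}, J. Reine Angew. Math. \textbf{771} (2021).

\bibitem{DR} T.~Darvas and Y.~A.~Rubinstein, \emph{Kiselman's principle, the Dirichlet problem for the Monge--Amp\`ere equation, and rooftop obstacle problems}, J. Math. Soc. Japan \textbf{68} (2016).

\bibitem{DGL} E.~Di Nezza, V.~Guedj and C.~H.~Lu, \emph{Finite entropy vs finite energy}, Comment. Math. Helv. \textbf{96} (2021).

\bibitem{Don} S.~K.~Donaldson, \emph{Nahm's equations and free-boundary problems}, in The many facets of geometry, Oxford Univ. Press, 2010.

\bibitem{GJWX} K.~Ghosh, X.~Jin, Z.~Wang and Y.~Xu, \emph{Geodesics for generalised complex Hessian equations}, arXiv:2611.25768.

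\bibitem{Gu} V.~Guedj, \emph{The metric completion of the Riemannian space of K\"ahler metrics}, arXiv:1401.7857.

\bibitem{GLZ} V.~Guedj, C.~H.~Lu and A.~Zeriahi, \emph{Plurisubharmonic envelopes and supersolutions}, J. Differential Geom. \textbf{113} (2019).

\bibitem{GZ} V.~Guedj and A.~Zeriahi, \emph{The weighted Monge--Amp\`ere energy of quasiplurisubharmonic functions}, J. Funct. Anal. \textbf{250} (2007).

\bibitem{GS} M.~Gursky and J.~Streets, \emph{A formal Riemannian structure on conformal classes and uniqueness for the $\sigma_2$-Yamabe problem}, Geom. Topol. \textbf{22} (2018).

\bibitem{He} W.~He, \emph{The Gursky--Streets equations}, arXiv:1707.04689.

\bibitem{HXZ} W.~He, L.~Xu and M.~Zhang, \emph{The Gursky--Streets equations}, Math. Ann. \textbf{381} (2021).

\bibitem{Le} L.~Lempert, \emph{To the geometry of spaces of plurisubharmonic functions on a K\"ahler manifold}, arXiv:2201.12445.

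\bibitem{LN} C.~H.~Lu and V.-D.~Nguyen, \emph{Degenerate complex Hessian equations on compact K\"ahler manifolds}, Indiana Univ. Math. J. \textbf{64} (2015).

\bibitem{V1} J.~A.~Viaclovsky, \emph{Conformal geometry, contact geometry, and the calculus of variations}, Duke Math. J. \textbf{101} (2000).

\bibitem{V2} J.~A.~Viaclovsky, \emph{Estimates and existence results for some fully nonlinear elliptic equations on Riemannian manifolds}, Comm. Anal. Geom. \textbf{10} (2002); arXiv:math/0104227.

\end{thebibliography}

\end{document}
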